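# Chiral $p$-wave superfluids of polar molecules with a non-exponential transition temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** At weak dipolar coupling, the known $p$-wave superfluids of fermionic polar molecules have exponentially small transition temperatures. We show that in a band with a ring of minima the transition temperature is instead proportional to $d^4$, where $d$ is the dipole moment, and we obtain its prefactor as $d\to0$. This holds for microwave-dressed molecules in a lattice and for a bilayer of antiparallel dipoles. For the bilayer, in a finite window of layer spacings, we prove that below $T_c$ the uniform $p_x\pm ip_y$ state is the unique minimum of the limiting free energy at every density. The transition can occur above the Fermi temperature, for example at $T_c=3.5\,T_F$ with an entropy of $1.9\,k_B$ per molecule. A small Fermi pocket at the band center makes both superfluids topological, with Chern number $\pm1$.

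## Introduction

A two-dimensional (2D) $p_x+ip_y$ superfluid with odd Chern number binds a Majorana mode to each vortex [1]. Polar molecules are promising candidates for this phase because their $p$-wave amplitude vanishes only linearly with momentum. The transition temperature of microwave-dressed molecules in free space was obtained in Refs. [2,3]. Fedorov, Matveenko, Yudson and Shlyapnikov [4] extended the theory to subwavelength lattices, and found an interlayer $p$-wave superfluid in a bilayer of antiparallel dipoles. For both systems their result has the form

$$T_c\propto E_F\exp\left(-\frac{F}{k_Fr^*}\right),\qquad k_Fr^*\ll1. \tag{1}$$

Here $r^*=md^2/\hbar^2$, and $m$ is the effective mass. The coefficient $F$ is $3\pi/4$ in the lattice and between 3.4 and 5 for the bilayers they considered.

Later studies included higher partial waves [5] and realistic shielding potentials [6]. Raising $T_c$ by increasing the attraction leads to phase separation [7,8] or self-binding [9,10]. A recent correlated calculation for shielded molecules finds a maximum gap of $0.037E_F$, reached at the spinodal line [9]. Meanwhile, evaporative cooling of 2D molecular Fermi gases has reached $T/T_F=0.24(8)$, with an entropy of $0.84\,k_B$ per particle at the trap center, and is limited by Pauli blocking [11].

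In this paper we replace Eq. (1) by a power law for both systems of Ref. [4]. We keep their interactions and change the dispersion to one with a ring of minima. Such bands have been proposed [12] and realized [13] for atoms in driven lattices. It is known that a ring gives binding energies [14] and $s$-wave transition temperatures [15,16] quadratic in the attraction. However, it enhances particle-hole instabilities as well [14,17], and for dipoles these can be stronger than $p$-wave pairing. Our main contribution is to treat all these channels together and to find conditions under which the chiral superfluid wins.

Two kinds of argument are used. The reduction to a Hartree–Fock–Bogoliubov (HFB) functional is a diagrammatic estimate, valid order by order. The criterion that selects the minimum of this functional is proved exactly.

## General relations and qualitative arguments

We set $k_B=1$ and consider an isotropic band that has the form

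$$\varepsilon(k)\simeq\frac{\hbar^2(k-k_0)^2}{2m} \tag{2}$$

near its minimum. This radial mass $m$ enters $r^*$. An ideal gas with density $n$ per layer fills the annulus $|k-k_0|<p_F=\pi n/k_0$. Its Fermi energy is $E_F=T_F=\hbar^2p_F^2/2m$, and its density of states $\rho=n/2E_F$ diverges at low density.

The Fourier transform of $\mp d^2/r^3$ is $\pm2\pi d^2q$, apart from a constant that does not act on identical fermions. Two momenta on the ring at an angle $\phi$ differ by $q=2k_0|\sin(\phi/2)|$, so that

$$2\pi d^2q=-\sum_l g_le^{il\phi},\qquad g_l=\frac{3g}{4l^2-1},\qquad g=\frac83d^2k_0. \tag{3}$$

In particular, $g_{\pm1}=g$ and $g_0=-3g$. The natural scales of momentum and energy are

$$p_0=\frac43k_0^2r^*,\qquad \varepsilon_0=\frac{\hbar^2p_0^2}{2m}=\frac89\,\frac{md^4k_0^4}{\hbar^2}. \tag{4}$$

We take the limit

$$\delta=p_0/k_0=\tfrac43k_0r^*\to0$$

at fixed $x_F=p_F/p_0$ and fixed $T/\varepsilon_0$. The pairing constant $g\rho=2/\pi x_F$ then stays finite. However, a pair of size $1/p_0$ overlaps with about $1/\delta$ molecules. For this reason all corrections to HFB theory vanish in the limit, including those of Gor'kov and Melik-Barkhudarov (see Methods).

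The Hartree and Fock terms are of the same order as the pairing term and must be kept. For layer indices $\sigma,\sigma'$ and $q\ll k_0$ we define

$$N^{\sigma\sigma'}_{\bf q}(\theta)=\int\frac{k\,dk}{2\pi}\langle c^\dagger_{{\bf k}\sigma'}c_{{\bf k+q},\sigma}\rangle,\qquad A^{\sigma\sigma'}_{\bf q}(\theta)=\int\frac{k\,dk}{2\pi}\langle c_{-{\bf k}\sigma'}c_{{\bf k+q},\sigma}\rangle, \tag{5}$$

where $\theta$ is the direction of $\bf k$. Let $N_{{\bf q}l}$ and $A_{{\bf q}l}$ be their angular harmonics, and let $U^{\sigma\sigma'}(\phi)=\sum_lU_l^{\sigma\sigma'}e^{il\phi}$ be the interaction on the ring. Wick's theorem gives the interaction energy per unit area:

$$\mathcal E=\frac12\sum_{{\bf q}\sigma\sigma'}\Big[U^{\sigma\sigma'}(0)\,N^{\sigma\sigma*}_{{\bf q}0}N^{\sigma'\sigma'}_{{\bf q}0}+\sum_lU^{\sigma\sigma'}_l\big(|A^{\sigma\sigma'}_{{\bf q}l}|^2-|N^{\sigma\sigma'}_{{\bf q}l}|^2\big)\Big]. \tag{6}$$

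We diagonalize this form into orthonormal channels, each contributing $\frac12w\,|{\rm amplitude}|^2$. The mean density is fixed and is not counted as a channel. In Methods we prove the following criterion.

*Suppose that $w\ge-g$ in every channel, and that the only pairing channels with $w=-g$ are those with $l=\pm1$ (interlayer ones in the bilayer). Then, at every density and temperature, the HFB free energy has a unique minimum up to a global phase and time reversal. This minimum is uniform. It is the normal state above $T_c$ and has the order parameter $\Delta e^{\pm i\theta}$ below $T_c$. If some channels have $w<-g$, the same holds among the states in which their amplitudes vanish.*

Measuring energies in units of $\varepsilon_0$ and putting $k-k_0=p_0x$, the gap and the shifted chemical potential $\mu$ obey

$$\int_{-\infty}^{\infty}\frac{dx}{E}\tanh\frac{E}{2T}=\pi,\qquad \int_{-\infty}^{\infty}dx\Big[1-\frac{\xi}{E}\tanh\frac{E}{2T}\Big]=4x_F, \tag{7}$$

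with $\xi=x^2-\mu$ and $E=\sqrt{\xi^2+\Delta^2}$. These equations contain no parameter other than $x_F$. Hence $T_c$ is proportional to $\varepsilon_0\propto d^4$. In the degenerate regime

$$T_c=\frac{8e^{\gamma}}{\pi}E_F\,e^{-\pi x_F/2},\qquad \Delta(0)=8E_F\,e^{-\pi x_F/2}, \tag{8}$$

where $\gamma$ is the Euler constant. What remains is to find the values of $x_F$ at which each system is stable.

## Microwave-dressed molecules in a lattice with a ring minimum

We consider identical molecules with the attractive tail $-d^2/r^3$ in a square lattice of period $b$, with $k_0b\ll1$ and $r^*\ll b$. A model band with the required properties is

$$\varepsilon(k)=\frac{\hbar^2}{2m}(k^2-k_1^2)\left(\frac{k^2-k_0^2}{k^2+k_0^2}\right)^2,\qquad p_0\ll k_1\ll\sqrt{k_0p_0}. \tag{9}$$

On the lattice, $k^2b^2$ stands for $4-2\cos k_xb-2\cos k_yb$. If the denominator is replaced by $4k_0^4$, the band needs hopping over at most three lattice steps. Besides the ring it has a filled pocket $k<k_1$. The pocket holds a vanishing fraction of the molecules and does not affect Eq. (7).

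Here $U_l=-g_l$. The pairing channels have odd $l$ and $w=-g_l\ge-g$. Deformations of the annulus have $w=g_l>0$. Only density modulations, with $w=-3g$, violate the criterion. The chiral state is therefore the unique minimum among all states of uniform density.

Density modulations restrict $x_F$. In a parabolic band the dipolar attraction grows as $n^{5/2}$ and eventually overcomes the kinetic energy. On the ring it grows as $n^2$, whereas the kinetic energy grows as $n^3$, so compression stabilizes the gas. In Methods we show that for $x_F\ge10/\pi$ the superfluid does not phase separate, and the normal state has no density-wave instability down to $T_c$. At $x_F=10/\pi$, that is at $n=40k_0^3r^*/3\pi^2$, Eq. (8) gives

$$T_c=\frac{8e^{\gamma-5}}{\pi}E_F=0.031E_F=0.28\,\frac{md^4k_0^4}{\hbar^2}, \tag{10}$$

and $\Delta(0)=0.054E_F$. For this system we have not excluded a first-order transition into a crystal.

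An annular Fermi sea alone is topologically trivial, because its two edges contribute opposite windings. The pocket removes this cancellation. The ring condensate induces on it the gap

$$\Delta_1=\frac{3\pi}{8}\,\frac{k_1}{k_0}\,\Delta, \tag{11}$$

and the Chern number is $\pm1$ (see Methods). The gap $\Delta_1$ protects the Majorana modes. It is smaller than $\Delta$, but it is also a power of $d$. For example, $k_1=k_0\delta^{2/3}$ gives $\Delta_1\propto d^{16/3}$.

The exponent in Eq. (10) is 5 however weak the dipoles are. For a parabolic band with the same mass, density and dipole moment, the exponent in Eq. (1) is 18 at $k_0r^*=0.1$ and 51 at $k_0r^*=0.05$.

In an ordinary lattice this cannot be remedied by increasing $r^*$. With nearest-neighbor hopping $\hbar^2/2mb^2$, a close-packed domain has the energy per particle $2\hbar^2/mb^2-Zd^2/2b^3$ relative to the band bottom, where $Z=\sum_{{\bf j}\ne0}|{\bf j}|^{-3}=9.03$. A dilute gas is thus an equilibrium state only for $r^*/b<4/Z=0.44$. At the value $k_Fb=0.35$ used in Ref. [4], this keeps the exponent above 15. The estimate $T_c\sim20$ nK made there uses $r^*/b\approx3$, which is outside this range.

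## Interlayer superfluid above the Fermi temperature

We now consider two layers at a distance $L$, with dipoles of equal magnitude that are perpendicular to the layers and opposite to each other. Each layer has the dispersion (2) near the ring and $\hbar^2k^2/2m$ at $k\gg k_0$. An example is Eq. (9) with $k_1=0$.

Within a layer the dipoles repel, and $U^{11}_l=U^{22}_l=g_l$. The interlayer potential has the Fourier transform $V_{12}(q)=2\pi d^2qe^{-qL}$ [4], which reduces to Eq. (3) for $k_0L\ll1$. At small $L$ one must also keep the second Born term from momenta $q\sim1/L$. This is the term responsible for weakly bound interlayer dimers [18]. On the ring it acts as a contact attraction of strength

$$c=\int\frac{d^2q}{(2\pi)^2}\frac{V_{12}^2(q)}{\hbar^2q^2/m}=\frac{\pi\hbar^2r^{*2}}{2mL^2},\qquad \frac cg=\frac{3\pi r^*}{16k_0L^2}. \tag{12}$$

Thus $U_l^{12}=-g_l-c\,\delta_{l,0}$ and $U^{12}(0)=-c$. Equation (6) gives the following values of $w$.

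| Amplitude | $l\ne0$ | $l=0$ |
|---|---|---|
| Intralayer pairing, $A^{\sigma\sigma}$ | $g_l$ (odd $l$) | absent |
| Interlayer pairing, $A^{12}$ | $-g_l$ | $3g-c$ |
| Densities, $(N^{11}\pm N^{22})/\sqrt2$ | $-g_l$ | $3g\mp c$ |
| Interlayer coherence, $N^{12}$ | $g_l$ | $c-3g$ |

At $c=0$ the strongest channel is spontaneous interlayer coherence, an order studied for parallel dipoles in Ref. [19]. It is three times as attractive as $p$-wave pairing. At large $c$, $s$-wave pairing and the total density become the strongest channels. In between, for $2g<c<4g$, *all* channels satisfy the criterion. This window corresponds to

$$\frac{32}{3\pi}<\frac{r^*}{k_0L^2}<\frac{64}{3\pi}. \tag{13}$$

In this window both $k_0L$ and $r^*/L$ are of order $\sqrt\delta$. The finite-$L$ and higher Born corrections therefore vanish in the limit.

Under condition (13) the uniform interlayer $p_x\pm ip_y$ state is the unique minimum of the free energy at every density and every $T<T_c$. It lies below phase-separated, density-wave, finite-momentum-paired, nematic, layer-polarized and interlayer-coherent states, and below any combination of them. We may therefore use Eq. (7) at small $x_F$.

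A closed-form point is the density at which $\mu(T_c)=0$. In terms of the Dirichlet function $\eta(s)=(1-2^{1-s})\zeta(s)$, this density is $x_F=2\eta(-\frac12)\eta(\frac12)=0.46$, and

$$T_c=\frac{16}{\pi}\eta^2(-\tfrac12)\,\varepsilon_0=0.65\,\frac{md^4k_0^4}{\hbar^2},\qquad \frac{T_c}{T_F}=\frac{4}{\pi\eta^2(\frac12)}=3.48. \tag{14}$$

At lower densities $T_c\simeq\varepsilon_0/\ln(1/x_F)$, and $T_c/T_F$ grows without bound. The limit $\delta\to0$ is taken first.

Since $T_F$ itself depends on the band, a better measure is the entropy per particle at the transition. At the point (14) it is

$$\frac{S}{N}=\frac{3\eta(\frac32)}{2\eta(\frac12)}=1.90. \tag{15}$$

This is more than twice the central entropy reached in Ref. [11]. For comparison, in a parabolic band the phase stiffness limits $T_c$ to $E_F/8$ at any coupling [20], and at that temperature an ideal gas has $S/N=0.41$.

The bilayer can be given an odd Chern number by interlayer tunneling, following the idea of Read and Green [1]. If the layers hold different rotational states, the tunneling must be field-assisted. We choose the amplitude

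$$t(k)=-\frac{\hbar^2k_1^2}{2m}\left(\frac{k^2-k_0^2}{k^2+k_0^2}\right)^2,$$

which is negligible near the ring and leaves Eqs. (14) and (15) unchanged. The symmetric band is then Eq. (9), while the antisymmetric band has $k_1^2\to-k_1^2$ and no pocket. The superfluid has Chern number $\pm1$ and the gap (11).

## Conclusions

We have shown that a ring of band minima changes the transition temperature of both $p$-wave superfluids of Ref. [4] from $\exp(-{\rm const}/d^2)$ to ${\rm const}\times d^4$, with constants that are asymptotically exact. In the bilayer the chiral state is the global minimum of the limiting free energy, and it appears in a gas that is not yet degenerate.

The gain is at equal dipolar coupling and in the admissible entropy. We do not claim absolute temperatures above those extrapolated in Ref. [4]. With the NaLi mass, $k_0^{-1}=100$ nm and $k_0r^*=0.1$, which is at the edge of the asymptotic regime, Eq. (10) gives about 5 nK. In the bilayer, condition (13) makes $k_0$ and the absolute temperature smaller. The ring must be flat on the scale $\varepsilon_0$, and we have not analyzed heating or losses in a particular band-engineering scheme.

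## Methods

### Reduction to the HFB functional

Integration over the vicinity of the ring has the form $n_0\int dx\int d\theta/2\pi$, where

$$n_0=\frac{k_0p_0}{2\pi},\qquad gn_0=\frac{2\varepsilon_0}{\pi}. \tag{16}$$

Consider the skeleton expansion of the free energy in normal and anomalous propagators. Its first-order terms are the HFB energy. A diagram with $j$ vertices has $2j$ lines and $j+1$ loops. After rescaling frequencies by $\varepsilon_0$, it equals $n_0\varepsilon_0(gn_0/\varepsilon_0)^j$ times a dimensionless integral. By Eq. (16), any smallness must come from this integral.

Every skeleton diagram with $j\ge2$ contains two overlapping loops. One of its lines then carries the momentum $\pm{\bf k}_1\pm{\bf k}_2+{\bf Q}$, where ${\bf k}_1$ and ${\bf k}_2$ are loop momenta. We use the volume bound of Feldman, Salmhofer and Trubowitz [21]: for ${\bf k}_1,{\bf k}_2$ on a strictly convex curve, the fraction of directions for which this momentum lies within a relative distance $\delta$ of the curve is $O(\delta|\ln\delta|)$, uniformly in $\bf Q$.

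Radial integrals at $|x|\gg1$ involve empty states, whose propagators fall off as $x^{-2}$. Virtual excitation of two particles to such states adds only a logarithm at nonzero total momentum [14]. Each diagram beyond HFB is therefore smaller by a factor $\delta$, up to powers of $\ln\delta$. The only enhanced contribution from $k\gg k_0$ is the term (12), which we have included in the vertex.

The same counting restricts the possible orders. Particle-hole and pair susceptibilities are of order $\rho$ only at $q\lesssim p_0$. At $q\sim k_0$ they are of order $\rho\delta$ up to logarithms, with a maximum of order $\rho\sqrt\delta$ near $q=2k_0$ [14]. Hence only the amplitudes (5) with $q\ll k_0$ can order. For these, adding $\bf q$ does not change the direction of $\bf k$, and the three Wick contractions give Eq. (6).

Chains of bubbles at $q\lesssim p_0$ describe fluctuations of the amplitudes (5). An area $p_0^{-2}$ contains of order one such mode and of order $1/\delta$ fermions, so the relative contribution is again of order $\delta$. The phase stiffness is of order $\hbar^2n/m\sim\varepsilon_0/\delta$. The Kosterlitz–Thouless temperature therefore tends to the HFB value of $T_c$.

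### Minimum of the free energy

The entropy step below is similar to the concavity arguments of Bach, Lieb and Solovej for the Hubbard model [22].

Let $\nu$ be the number of layers. An HFB state of arbitrary spatial period is specified by its density matrix $0\le\Gamma\le1$ in the basis $(c_{{\bf k}\sigma},c^\dagger_{-{\bf k}\sigma})$. Put $X=\Gamma-\frac12$, and let $X_{\bf q}(k,\theta)$ be the $2\nu\times2\nu$ block connecting $\bf k$ to $\bf k+q$. For a family of such blocks define

$$\|M\|^2=\frac1{2\nu}\sum_{\bf q}\int\frac{d\theta}{2\pi}\,{\rm tr}\,M^\dagger_{\bf q}(\theta)M_{\bf q}(\theta). \tag{17}$$

Let $z(k)+\frac12$ be the occupation number averaged over directions and layers, and let $\tau_z$ be the Pauli matrix in particle-hole space. We put

$$Y_{\bf q}=X_{\bf q}-\delta_{{\bf q},0}\,z\tau_z,\qquad a(k)=\|Y(k)\|. \tag{18}$$

The subtraction is an orthogonal projection, so $z^2+a^2=\|X(k)\|^2$. This is the average diagonal element of $X^2$ at radius $k$, and it does not exceed $1/4$. Consequently,

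$$\tilde X=z\tau_z+a\begin{pmatrix}0&ue^{i\theta}\\ ue^{-i\theta}&0\end{pmatrix} \tag{19}$$

is an admissible uniform state, with $\tilde X^2=z^2+a^2$. Here $u=1$ for one layer and $u=\sigma_x$ for two. This state has the same mean density and kinetic energy as $X$. We now show that its free energy is not higher.

The entropy is $S=\frac12{\rm Tr}\,s(X^2)$, where

$$s(v)=\ln2-\sum_{j\ge1}\frac{(4v)^j}{2j(2j-1)} \tag{20}$$

is decreasing and strictly concave. By Jensen's inequality, $S$ does not decrease when $X^2$ is replaced by its diagonal, nor when the diagonal is averaged at fixed $k$. Hence $S\le\tilde S$.

The matrix $M=\int(k\,dk/2\pi)\,Y(k)$ contains each amplitude (5) twice, with the mean density removed. The sum of the squared amplitudes is thus $\nu\|M\|^2$. Let $\mathcal E_n$ be the part of Eq. (6) due to the mean density. The assumption $w\ge-g$ and the triangle inequality give

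$$\mathcal E-\mathcal E_n\ \ge\ -\frac{\nu g}{2}\|M\|^2\ \ge\ -\frac{\nu g}{2}\left(\int\frac{k\,dk}{2\pi}\,a\right)^2. \tag{21}$$

For the state (19) both inequalities are equalities. It is therefore enough to minimize, at fixed density,

$$f=\int\frac{k\,dk}{2\pi}\Big[\varepsilon\,(z+\tfrac12)-Ts(z^2+a^2)\Big]-\frac g2\left(\int\frac{k\,dk}{2\pi}\,a\right)^2. \tag{22}$$

In the variables $(z,a^2)$ the entropy term is strictly convex. The last term is convex because the geometric mean is concave. The minimum is thus unique for $T>0$. At $T=0$ a minimum has $z^2+a^2=1/4$, since increasing $a$ lowers $f$. This boundary is strictly convex in $(z,a^2)$, which again gives uniqueness.

The stationarity conditions are

$$z=-\frac{\xi}{2E}\tanh\frac E{2T},\qquad a=\frac{\Delta}{2E}\tanh\frac E{2T},\qquad \Delta=g\int\frac{k\,dk}{2\pi}\,a. \tag{23}$$

With Eq. (16) they become Eq. (7). If the first integral in Eq. (7) exceeds $\pi$ at $\Delta=0$, a solution exists, because this integral tends to zero at large $\Delta$. Otherwise the Cauchy–Schwarz inequality shows that $f$ does not decrease to first order in $a^2$, and by convexity the normal state is the minimum.

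It remains to identify all minimizing $X$. If $\Delta=0$, then $Y=0$ and there is nothing to prove. For $\Delta\ne0$ we use the cases of equality.

1. Equality in the triangle inequality gives $Y_{\bf q}=a(k)W_{\bf q}(\theta)$.
2. Hermiticity of $X$ then requires $a(k)\propto a(k+q\cos\theta)$ wherever $W_{\bf q}(\theta)\ne0$, with $\theta$ measured from $\bf q$. Since $a$ is positive and decays on both sides of the ring, only ${\bf q}=0$ survives.
3. Equality in Jensen's inequality gives $X^2=z^2+a^2$. At $T=0$ the same relation follows from $X^2\le1/4$ and $z^2+a^2=1/4$. It reads $z\{\tau_z,W_0\}+a(W_0^2-1)=0$.
4. The ratio $z/a=-\xi/\Delta$ is not constant. Hence $\{\tau_z,W_0\}=0$ and $W_0^2=1$, so $W_0$ consists of a unitary pairing block and its conjugate.
5. The first equality in Eq. (21), together with Fermi antisymmetry, restricts this block to $u(A_+e^{i\theta}+A_-e^{-i\theta})$. Unitarity forces $A_+A_-=0$.

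This proves the criterion. Channels whose amplitudes vanish do not enter Eq. (21), which proves its last sentence as well.

### Transition temperatures

For $T\ll\mu$ and $\Delta=0$, the first integral in Eq. (7) equals $(2/\sqrt\mu)\ln(8e^\gamma\mu/\pi T)$. For $T=0$ and $\Delta\ll\mu$ it equals $(2/\sqrt\mu)\ln(8\mu/\Delta)$. With $\mu\simeq x_F^2$ these give Eq. (8).

For $\mu=\Delta=0$, integration by parts and the identity $\int_0^\infty v^{-1/2}\,{\rm sech}^2v\,dv=2\sqrt{2\pi}\,\eta(-\frac12)$ turn Eq. (7) into

$$4\sqrt{\pi/T}\,\eta(-\tfrac12)=\pi,\qquad \sqrt{\pi T}\,\eta(\tfrac12)=2x_F. \tag{24}$$

Here $\eta(-\frac12)=0.3801$ and $\eta(\frac12)=0.6049$. At the same density and higher temperature $\mu$ is negative and the gap integral is smaller. Equation (24) therefore marks the transition and gives Eq. (14).

The Hartree and Fock terms only shift the chemical potential of the normal state. For the ideal ring gas at $\mu=0$, the pressure is twice the energy density and equals $nT\eta(\frac32)/\eta(\frac12)$. With $\eta(\frac32)=0.7651$ this yields Eq. (15). For $x_F\to0$ the gap equation gives $\mu\to-1$, and $2x_F=\sqrt{\pi T_c}\,e^{-1/T_c}$ gives the logarithmic law quoted after Eq. (14).

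### Stability of the single layer

We write the density as $2n_0y$, so that $y=x_F$ for the state of interest. In units of $2n_0\varepsilon_0$, the free energy of a uniform phase is

$$\varphi(y)=\varphi_0(y)-D(y),\qquad \varphi_0=\frac{y^3}{3}-\frac{6y^2}{\pi}, \tag{25}$$

where $D\ge0$ is due to temperature and pairing. It is enough to consider $T\le0.32$, since $T_c\le0.31$ for $x_F\ge10/\pi$. We first bound $D$ at all densities.

The thermal part of $D$ is at most $\frac T2\int dx\,\ln(1+e^{-|x^2-y^2|/T})$. The set $|x^2-y^2|\le v$ has length at most $2\sqrt{2v}$. This part is therefore at most $\sqrt{\pi/2}\,\eta(\frac32)T^{3/2}<0.18$.

For the pairing part we use

$$\int\frac{dx}{E}=\frac{2K(\kappa)}{(\mu^2+\Delta^2)^{1/4}},\qquad \kappa=\frac12+\frac{\mu}{2\sqrt{\mu^2+\Delta^2}}, \tag{26}$$

where $K$ is the complete elliptic integral with parameter $\kappa$. Multiply the pairing interaction by $\lambda\le1$. The gap equation and $\tanh\le1$ then give

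$$\Delta_\lambda\le\frac{8\lambda^2}{\pi^2}\max_\kappa\sqrt{\kappa(1-\kappa)}\,K^2(\kappa)<1.66\,\lambda^2,$$

the maximum being at $\kappa\approx0.83$. Integrating $\partial_\lambda\varphi=-\pi\Delta_\lambda^2/8\lambda^2$ bounds the pairing part by 0.37. Thus $D<0.55$.

Now fix the chemical potential at $\varphi_0'(y_0)$, with $y_0\ge10/\pi$. We have the identity

$$\varphi_0(y)-\varphi_0(y_0)-\varphi_0'(y_0)(y-y_0)=(y-y_0)^2\Big(\frac{y+2y_0}{3}-\frac6\pi\Big). \tag{27}$$

For $0\le y\le2.4$ the right-hand side is at least 0.62, which exceeds $D$. The equilibrium density therefore has $y>2.4$.

In this range the gas is degenerate. Then $D$ is the sum of $\pi^2T^2/12y$ and the BCS condensation energy, which is $8y^3e^{-\pi y}$ at $T=0$. Both terms decrease with $y$. The curvature $D''$ is about 0.2 at $y=2.4$ and falls rapidly with $y$, whereas $\varphi_0''=2y-12/\pi\ge0.98$. Hence $\varphi$ is convex there, and every $y\ge10/\pi$ is the equilibrium density for some chemical potential. At densities far above $n_0$, the attraction is at most of order $r^*/b$ relative to the kinetic energy, so no dense phase competes.

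For finite $q$, the static susceptibility of the normal gas is the angular average of the 1D Lindhard function [14]. At $T=0$, with $\beta=q/2p_F$, it is

$$\frac{\chi(q)}{\rho}=\int\frac{d\theta}{2\pi}\,\frac{1}{2\beta\cos\theta}\ln\left|\frac{1+\beta\cos\theta}{1-\beta\cos\theta}\right|=\begin{cases}\arcsin(\beta)/\beta,&\beta\le1,\\ \pi/2\beta,&\beta>1.\end{cases} \tag{28}$$

Thus $\chi\le\pi\rho/2$. Thermal averaging preserves this bound up to a relative correction of order $(T/E_F)^2$, which is about $10^{-3}$ at $T_c$. All other particle-hole channels are repulsive. The condition $3g\chi<1$ is therefore sufficient for linear stability, and it holds because $3g\chi\le3/x_F\le0.95$.

### Central pocket and Chern number

The pocket of Eq. (9) has the depth $\hbar^2k_1^2/2m\gg\varepsilon_0$, so it stays occupied when interactions are included. Its density $k_1^2/4\pi$ is much smaller than $n_0$, and its density of states is of order $\rho\delta$. Its contributions to the self-energy and to the gap equation on the ring thus vanish in the limit.

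Away from the ring the order parameter is $\Delta(k)e^{i\theta}$, with $\Delta(k)=-\Delta\,U_1(k,k_0)/g$. Integration by parts gives

$$U_1(k,k_0)=d^2\!\int_0^{2\pi}\! d\phi\,|{\bf k}-{\bf k}_0|\cos\phi=-d^2kk_0\!\int_0^{2\pi}\!\frac{\sin^2\phi\;d\phi}{|{\bf k}-{\bf k}_0|}<0. \tag{29}$$

For $k\ll k_0$ this is $-\pi d^2k$, which yields Eq. (11).

Equation (29) shows that the order parameter has no zeros on the Fermi lines, so the spectrum is fully gapped. The Chern number is the total winding of the order parameter around those of its zeros at which $\varepsilon(k)<\mu$ [1]. The only such zero is ${\bf k}=0$, with winding $\pm1$.

In the bilayer we introduce $c_\pm=(c_1\pm c_2)/\sqrt2$. For an odd function $\Delta_{\bf k}$,

$$\sum_{\bf k}\Delta_{\bf k}\,c^\dagger_{{\bf k}1}c^\dagger_{-{\bf k}2}=\frac12\sum_{\bf k}\Delta_{\bf k}\big(c^\dagger_{{\bf k}+}c^\dagger_{-{\bf k}+}-c^\dagger_{{\bf k}-}c^\dagger_{-{\bf k}-}\big). \tag{30}$$

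The symmetric and antisymmetric bands thus form two separate spinless superfluids. Only the symmetric band is occupied at ${\bf k}=0$, and the total Chern number is $\pm1$.
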